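\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rp}{\mathbb{R}_{\ge 0}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Integral Online Algorithms for Hierarchical Covering and\\ Directed Steiner Tree with Convex Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kesselheim, Molinaro, Patton, and Singla gave integral online algorithms for Set Cover and Load Balancing with convex objectives. In those problems a request is served by one set or machine. We treat problems where serving a request takes a chain of shared purchases, and each purchase may itself be the solution of a dynamic program. The main results are:
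\begin{enumerate}
\item For every $p$-bounded convex objective with constant $p$, there is a polynomial-time algorithm whose competitive ratio is polynomial in the depth of the hierarchy and polylogarithmic in its size and the number of requests. In quasi-polynomial time, the same holds for every symmetric norm of many linear costs.
\item Online Directed Steiner Tree and Online Group Steiner Tree have polylogarithmic competitive ratios for all these objectives, in quasi-polynomial time.
\item No black-box reduction to linear costs can give such results. There is a covering problem with logarithmic ratio for every linear cost and polynomial ratio for a sum of squares.
\end{enumerate}
Our method turns posterior matching, so far a way to prove that online algorithms exist, into a way to construct them. We replace the posterior of the optimum by a forecast computed with stochastic gradient descent, and round the forecasts with a branching process. No convex relaxation of the objective is used.
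\end{abstract}

\section{Introduction}

The standard approach to online covering maintains a fractional solution and rounds it. For linear costs, this extends from Set Cover \cite{AAA03} to Group Steiner Tree \cite{AAA06} and Directed Steiner Tree \cite{CEKP}. For convex costs the fractional step is still available \cite{ABC16,NS17,KMS24}, but the natural relaxation has a polynomial integrality gap.

Kesselheim, Molinaro, Patton, and Singla \cite{KMPS25} avoided this gap with a direct algorithm based on random activation thresholds. Their algorithm can be nested, but it loses at least a logarithmic factor per level, and these losses multiply. Steiner problems lead to hierarchies of logarithmic depth, where such a loss is prohibitive.

The same authors later proposed \emph{posterior matching} \cite{KMPS26}. By the minimax theorem one may assume that the input has a known prior, and the algorithm then follows the conditional expectation of the optimum. The method is mostly fractional, and it only proves existence. They list integral extensions and concrete algorithms as open directions. Together, the two papers lead to the following question.
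\begin{quote}
\emph{Is there an efficient method for integral online covering with convex objectives that reaches network design, as rounding does for linear objectives?}
\end{quote}
We give such a method for rooted problems, by making posterior matching both constructive and integral.

\subsection{Model and Results}

\begin{definition}[Online Hierarchical Covering]
We are given a rooted tree $T$ with $m\ge2$ nodes and depth $D$. Each node $v$ has a \emph{load} $a_v\in\Rp^d$. The nodes of a subtree containing the root are \emph{free}, and all other nodes are \emph{forced}. The forced children of each node are partitioned into nonempty \emph{slots}. The root has zero load and no slots. A \emph{plan} is a subtree containing the root that includes exactly one member of every slot of each of its nodes.

Jobs $t=1,\dots,n$ arrive online. Job $t$ reveals a nonempty set $J_t$ of \emph{options}. Each option $o$ has a load $a_o\in\Rp^d$ and a free node as its parent. The algorithm irrevocably selects an option and extends its plan to contain that option's parent. The goal is to minimize $f(X)$, where $X$ is the total load of the final plan and the selected options.
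\end{definition}

With $D=1$, this contains Set Cover, Load Balancing, and Non-metric Facility Location. With no slots, it contains Group Steiner Tree on a tree. A slot models a subproblem of a dynamic program: its members are the available choices, and their slots are the subproblems that each choice creates.

Following \cite{ABC16}, a monotone, differentiable, convex function $f:\Rp^d\to\Rp$ with $f(0)=0$ is \emph{$p$-bounded}, for $p\ge1$, if $\nabla f$ is monotone and $\ip{\nabla f(z)}{z}\le pf(z)$ for all $z$. We call it \emph{separable} if $f(z)=\sum_i\varphi_i(z_i)$ with each $\varphi_i$ $p$-bounded. Since loads are arbitrary vectors, the separable case includes the $p$th power of an $\ell_p$ norm of $d$ linear costs.

Throughout, the adversary is oblivious and $n$ is known. Let $N=m+d+p+\sum_t|J_t|$. Running times are in expectation and count arithmetic operations and value queries. They omit the logarithmic number of doubling steps used to guess the optimum.

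\begin{theorem}\label{thm:main}
For Online Hierarchical Covering with a $p$-bounded objective $f$, there is an algorithm with running time $N^{O(p)}$ and competitive ratio
\[
O\big(K\cdot D^2\cdot\log m\cdot(p+\log n)\big)^p .
\]
Here $K=O(p^2D)$ if $f$ is separable. For general $f$, we have $K=O(D^{p+1})$ when $p$ is constant, and $K=(p+D)^{O(\min\{p,D\})}$ always.
\end{theorem}

For constant $p$, the dependence on the depth is thus polynomial. At depth one the ratio is $O(\log m\log n)^p$, so the greater generality costs nothing against the Set Cover and Facility Location bounds of \cite{KMPS25} in this regime. Symmetric norms need not have monotone gradients, but they reduce to the separable case.

\begin{theorem}\label{thm:sym}
If the objective is a monotone symmetric norm on $\mathbb R^d$ with $d\ge2$, there is an $O(D^3\log^3d\,\log m\,\log(2n))$-competitive algorithm with running time $N^{O(\log d)}$.
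\end{theorem}

\paragraph{Network Design.}
In \emph{Online Directed Group Steiner Tree}, we are given a directed graph $(V,E)$, a root, and a load $a_e\in\Rp^d$ for each arc. Then $n$ subsets of $V$ arrive. After each arrival, the purchased arcs must connect the root to some vertex of that subset. The objective is applied to the total load of the purchased arcs. Directed Steiner Tree and undirected Group Steiner Tree are special cases.

\begin{theorem}\label{thm:steiner}
Let $\nu=|V|+|E|+n$. Online Directed Group Steiner Tree has algorithms with the following competitive ratios:
\begin{enumerate}
\item $O(\log^{p+7}\nu)^p$ for every $p$-bounded objective with constant $p$;
\item $O\big(p^2(p+\log\nu)\log^6\nu\big)^p$ for every separable $p$-bounded objective;
\item $O(\log^3d\,\log^7\nu)$ for every monotone symmetric norm.
\end{enumerate}
The running times are quasi-polynomial, provided $p$ is polylogarithmic in the second case.
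\end{theorem}

For example, the $\ell_\infty$ norm handles a cost budget together with degree bounds and polynomially many other packing constraints. For general $p$-bounded objectives, we know of no earlier polylogarithmic guarantee even offline.

\paragraph{Nested Norms.}
The next result allows a norm at every level of a hierarchy of sets.

\begin{theorem}\label{thm:laminar}
Consider Online Set Cover with $m$ sets of weights $c_i>0$. Let $\mathcal L$ be a laminar family on $[m]$ in which each index lies in at most $D$ members. For the cost $\sum_{A\in\mathcal L}\|(c_ix_i)_{i\in A}\|_{q_A}$, with arbitrary $q_A\in[1,\infty]$, there is an $O(D^4\log m\,\log(2n))$-competitive integral algorithm.
\end{theorem}

Some restriction on overlaps is needed. A sum of overlapping $\ell_\infty$ norms encodes online Min-Rep, with a set for each compatible pair of labels and a norm for each label. Hoppenworth, Long, Mahabadi, and Tarnawski \cite{HLMT} proved a super-polylogarithmic lower bound for that problem.\footnote{This appears to rule out the integral bound for arbitrary overlaps stated as a corollary in \cite{KMPS25}. The reduction to disjoint blocks used there was designed for fractional solutions.}

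\paragraph{Limits.}
One might hope to derive our results from algorithms for linear costs in a black-box way. No such reduction exists for covering problems in general.

\begin{theorem}\label{thm:lower}
For infinitely many $M$, there is an online covering problem on $M$ resources that has an $O(\log M)$-competitive algorithm for every nonnegative linear cost, but has randomized competitive ratio $\Omega(M^{1/4})$ for a sum of squares of nonnegative linear costs.
\end{theorem}

We do not claim that our logarithmic exponents are optimal. We also leave open whether $K$ can be polynomial in both $p$ and $D$ for non-separable objectives.

\subsection{Techniques}

\textbf{Forecasts.}
Let $x^*$ be the indicator vector of the optimum, and let $x^t$ be its posterior mean at time $t$. A Bayesian analysis uses the identity $\E\ip{H^t}{x^t-x^*}=0$ for vectors $H^t$ known at time $t$. All uses of this identity in one proof can be added into a single \emph{test} vector per step, and only one direction of the identity is needed. Gradient descent finds a random \emph{forecast} $x^t$ that passes this one test, up to a small error, for every possible $x^*$. So a proof whose test can be estimated efficiently yields an efficient algorithm.

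\textbf{Branching.}
We round from the root down, as Garg, Konjevod, and Ravi do \cite{GKR}, with Poisson numbers of copies. When the forecast of a node changes by a factor of two, we sample its subtree again. Part of the test ensures that this happens only $O(\log m)$ times per node, with constant probability.

\textbf{Spines.}
The main difficulty is that copies come in clusters. Conditioned on buying a rarely used node, we also hold the other descendants of its ancestors. These can make its marginal cost far larger than the average load suggests. We therefore price each node conditioned on its root path, or \emph{spine}. Different nodes of the optimum now have prices computed at different loads, so the usual telescoping argument fails. We prove a deterministic inequality that bounds their total price by the cost of a scaled optimum plus a small multiple of the costs of the spine clusters. Another part of the test charges the latter costs back to the algorithm.

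\subsection{Outline}
Section~\ref{sec:warm} introduces forecasts through fractional Set Cover. Section~\ref{sec:red} reduces our problem to serving each job with moderate probability. Section~\ref{sec:main} solves that problem and proves Theorem~\ref{thm:main}. Section~\ref{sec:apps} gives the applications, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\subsection{Further Related Work}

\textbf{Network design with vector costs.}
Offline, polylogarithmic approximations in quasi-polynomial time are known for degree-bounded Directed Steiner Tree \cite{GKL}, robust paths \cite{LXZ}, $\ell_p$ Group Steiner Tree \cite{MOT}, and dynamic programs with packing constraints \cite{BLR}. These works round strengthened relaxations from the top down, and our slots play the role of their recursive decompositions. Online results include degree-bounded Steiner Forest \cite{DEH} and network design with power-function costs \cite{NW}.

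\textbf{Forecasting and martingales.}
Choosing a forecast to defeat a given test is the defensive forecasting of Vovk, Takemura, and Shafer \cite{VTS}. Our subroutine solves an expected variational inequality \cite{ZAT} by online gradient descent \cite{Zin}. Farina and Perdomo \cite{FP} use such inequalities for forecasting. Pathwise forms of Doob's inequalities appear in \cite{ABP}, and Foster, Rakhlin, and Sridharan \cite{FRS} derive learning algorithms from martingale inequalities. Spine decompositions are a standard tool for branching processes \cite{LPP}.

\section{Warm-up: Posterior Matching without a Prior}\label{sec:warm}

The following standard lemma supplies our forecasts. The map $H$ need not be continuous or be a gradient.

\begin{lemma}\label{lem:forecast}
Let $P$ be a compact convex set of diameter at most $b$. Suppose that for each $x\in P$ we can sample a vector $\widehat H(x)$ with mean $H(x)$ and $\E\|\widehat H(x)\|_2^2\le\sigma^2$. Using $k=\lceil(b\sigma/\varepsilon)^2\rceil$ samples and projections onto $P$, we can draw a random $x\in P$ such that
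\[
\E\ip{H(x)}{x-z}\le\varepsilon\qquad\text{for every }z\in P.
\]
\end{lemma}
\begin{proof}
Let $s=\varepsilon/\sigma^2$. Start at any $x_1\in P$, and let $x_{i+1}$ be the projection of $x_i-s\widehat H(x_i)$ onto $P$. For $z\in P$,
\[
2s\ip{\widehat H(x_i)}{x_i-z}\le\|x_i-z\|_2^2-\|x_{i+1}-z\|_2^2+s^2\|\widehat H(x_i)\|_2^2 .
\]
Output a uniformly random point among $x_1,\dots,x_k$. Summing and taking expectations gives the bound $b^2/(2sk)+s\sigma^2/2\le\varepsilon$.
\end{proof}

Consider fractional Set Cover with $m$ sets of costs $c_i$. Let $P_t\subseteq[0,1]^m$ consist of the vectors that cover element $t$. Given forecasts $x^t\in P_t$, put $y_i^0=1/(2m)$ and $y_i^t=\max\{y_i^{t-1},x_i^t\}$. The vector $2(y^t-y^0)$ is nondecreasing and covers all elements seen so far. This is the capped rule of \cite{KMPS26}, with forecasts in place of posteriors.

Define the test $H^t_i=c_i\ln(y_i^t/y_i^{t-1})$. If $y_i$ increases at step $t$, then $y_i^t=x_i^t$, and therefore $c_i(y_i^t-y_i^{t-1})\le H_i^tx_i^t$. Hence \emph{every} sequence of forecasts satisfies
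\[
\ip{c}{y^n-y^0}\;\le\;\ln(2m)\ip{c}{x^*}+\sum_t\ip{H^t}{x^t-x^*}.
\]
Given the past, $H^t$ is a bounded function of $x^t$, so we can draw $x^t$ by Lemma~\ref{lem:forecast}. Since $x^*\in P_t$, the last sum has expectation at most $n\varepsilon$. This recovers the $O(\log m)$ ratio, up to an arbitrarily small additive error. The main algorithm follows the same pattern with a richer test.

\section{Reducing Hierarchical Covering to Partial Covering}\label{sec:red}

A \emph{copy tree} is a rooted tree whose vertices are copies of nodes and options. Its root is a copy of the root of $T$, and the parent of a copy of $v$ is a copy of the parent of $v$. Each copy of a node has exactly one child from each slot of that node. A \emph{run} is an online procedure that grows a copy tree. We write $S(t)$ for the total load of its copies after step $t$, and $S$ for the final load. The run \emph{serves} job $t$ if it creates a copy of an option of $J_t$ at step $t$.

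To \emph{prune} a set of nodes and options, we delete them and then repeatedly delete anything that has an empty slot or a deleted parent. A solution that avoids the pruned set survives this operation.

\begin{lemma}\label{lem:wrap}
Let $g:\Rp^d\to\Rp$ be monotone and subadditive with $g(0)=0$. Let $r\ge1$, and let $X^*$ be the load of an optimal solution. Suppose that for every guess $\tau>0$ there is a run such that, whenever $\tau\ge g(X^*)$, we have $\E\,g(S)^r\le(\rho\tau)^r$ and each job is served with probability at least $\theta$. Then some online algorithm serves all jobs with a load $X$ satisfying
\[
\E\,g(X)^r\le O\big(\rho(r+\log n)/\theta\big)^r\,g(X^*)^r .
\]
\end{lemma}
\begin{proof}
Serve jobs using only loads with $g(a)=0$ for as long as possible. These purchases do not affect the cost. At the first job for which this fails, let $\tau_0>0$ be the least $\tau$ such that pruning all loads with $g(a)>\tau$ leaves that job an option. Then $\tau_0\le g(X^*)$.

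Phase $i\ge0$ consists of $L=\lceil(\ln n+r\ln8)/\theta\rceil$ independent runs with guess $\tau_i=2^i\tau_0$. When a phase is first needed, we simulate its runs from job $1$. The phase \emph{fails} at step $t$ if none of its runs serves job $t$, or if their values $g(S(t))$ sum to more than $8L\rho\tau_i$.

We serve each job using the first phase that has not failed up to and including that step. Take a copy of an option of the job and select that option. For each ancestor copy whose free node is not yet in our plan, add the node and fill its slots as that copy does. No copy is paid for twice, so the purchases from phase $i$ have $g$-value at most $8L\rho\tau_i$. If $I$ is the last phase used, then $g(X)\le16L\rho\tau_I$.

Let $i_0$ be the first index with $\tau_{i_0}\ge g(X^*)$, so that $\tau_{i_0}\le2g(X^*)$. By Minkowski's and Markov's inequalities, each phase $i\ge i_0$ fails with probability at most $n(1-\theta)^L+8^{-r}\le4^{-r}$. Phases are independent, so $\Pr[I\ge i_0+k]\le4^{-rk}$. Therefore $\E\tau_I^r\le\tau_{i_0}^r\sum_{k\ge0}2^{-rk}\le2\tau_{i_0}^r$.
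\end{proof}

\section{Convex Objectives with Monotone Gradients}\label{sec:main}

Fix a $p$-bounded $f$. We use two known facts \cite{ABC16,KMPS25}: $f(sz)\le s^pf(z)$ for $s\ge1$, and $f^{1/p}$ is subadditive. Write $\Delta(s,z)=f(s+z)-f(s)$ for $s,z\in\Rp^d$. This function is nondecreasing in both arguments and convex in $z$. Consequently,
\begin{equation}\label{eq:delta}
\Delta(s,z)+\Delta(s,z')\le\Delta(s,z+z'),\qquad
\Delta(s,z)\le\varepsilon\,\Delta(s,z/\varepsilon)\quad(0<\varepsilon\le1).
\end{equation}

Set $h=D+2$, $\delta=1/(6m)$, $\gamma=1.06$, and $\Lambda=\lceil\log_\gamma(12m/\sqrt\delta)\rceil=O(\log m)$. Choose
\[
(\lambda,K)=
\begin{cases}
\big(1,\ 6e\,hp(p+1)\big)&\text{if $f$ is separable},\\[1mm]
\big(1+\frac hp,\ 6hp\,(1+\frac hp)^p(1+\frac ph)^h\big)&\text{otherwise},
\end{cases}
\]
and put $\eta=1/(6hp\lambda^p)$ and $\kappa=K(1+D\Lambda)$. The goal of this section is the following run.

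\begin{theorem}\label{thm:run}
There is a run that receives a number $R>0$, takes time $N^{O(p)}$, and has the following guarantee. If $R\ge f(\kappa X^*)$ for the load $X^*$ of some feasible solution, then $\E f(S)\le6R$, and each job is served with probability at least $1/(12h)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:wrap} with $g=f^{1/p}$ and $r=p$. For the guess $\tau$, use $R=(\kappa\tau)^p$. This gives $\rho=6\kappa=O(KD\log m)$ and $\theta=1/(12h)$. The bounds on $K$ follow from $(1+h/p)^p\le e^h$ and $(1+p/h)^h\le e^p$.
\end{proof}

\subsection{The Algorithm}

First prune all nodes and options whose load satisfies $f(a)>R$. The forecast at step $t$ lies in the polytope $P_t\subseteq[0,1]^{T\cup J_t}$, on the surviving coordinates, given by
\[
x_{\mathrm{root}}=1,\qquad\sum_{o\in J_t}x_o=1,\qquad
\sum_{u\in Q}x_u=x_v\ \ \text{for each slot $Q$ of $v$},\qquad
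\sum_{o\in J_t\text{ below }v}x_o\le x_v\ \ \text{for free }v.
\]
Under the hypothesis of Theorem~\ref{thm:run}, the indicator $x^*$ of the given solution, restricted to $T\cup J_t$, lies in $P_t$.

\paragraph{The history.}
The forecasts determine a growing tree $\cH$ of weighted \emph{records}. Each free node $v$ has at most one active record. It also has a reference value $y_v$, initially $1$, and a counter $k_v$, initially $0$. Given $x^t$, we update these as follows.
\begin{enumerate}
\item A free node $v$ \emph{drifts} if $(x_v^t+\delta)/y_v\notin(1/2,2)$. In that case, increase $k_v$ by one. A free node is \emph{renewed} if $t=1$, or if it or one of its ancestors drifts.
\item Process the renewed nodes $v$ from the top down. Set $y_v=x_v^t+\delta$ and deactivate the record of $v$, if there is one. If $x_v^t\ge\delta$, and $v$ is the root or its parent has an active record, create an active record for $v$ below that record. In this case, also create records for all nodes reachable downward from $v$ through forced nodes, arranged as in $T$.
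\item For each option in $J_t$ whose parent has an active record, create a record below that record.
\end{enumerate}
A record $\alpha$ created for a node or option $v$ at step $t$ has weight $x_\alpha=x_v^t$, load $a_\alpha=a_v$, and birth time $b_\alpha=t$. For a free node, its \emph{lifetime} $[b_\alpha,e_\alpha]$ consists of the steps at whose end it is active. For a forced node or an option, $e_\alpha=b_\alpha$. The root never drifts, so $\cH$ is a tree, and it has at most $h$ levels.

\paragraph{Clusters.}
A random \emph{cluster} of a record $\alpha$ is a copy of $\alpha$ with the following independent clusters attached to it.
\begin{itemize}
\item For each child $\beta$ that records a free node or an option, attach $\mathrm{Poisson}(x_\beta/x_\alpha)$ clusters of $\beta$.
\item For each slot, attach one cluster of a member $\beta$, chosen with probability $x_\beta/x_\alpha$. If $x_\alpha=0$, use the first member.
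\end{itemize}
The copy tree of the run is a cluster of the root record. It can be grown online: when a record is born, the copies of its parent draw their copies of it. We use separate randomness for these draws, and they never influence the forecasts.

\paragraph{Spines.}
For the purpose of defining prices, take an independent cluster $\cC_\alpha$ of every record $\alpha$. Let $C_\alpha(t)$ be the load of its copies of records born by time $t$. For a child $\beta$ of $\alpha$, let $C_\alpha^{-\beta}(t)=C_\alpha(t)$ unless $\beta$ is forced. If $\beta$ is forced, omit the subcluster that fills the slot containing $\beta$. Define
\[
V_{\mathrm{root}}(t)=0,\qquad V_\beta(t)=V_\alpha(t)+C_\alpha^{-\beta}(t).
\]
As Claim~\ref{cl:spine} will show, $V_\alpha(t)$ is the load that a typical copy of $\alpha$ sees outside its own cluster.

\paragraph{The test.}
With expectations taken over the clusters only, define
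\[
\pi_\alpha=\E\,\Delta\big(V_\alpha(b_\alpha)+C_\alpha(b_\alpha),\,a_\alpha\big),\qquad
q_\alpha(t)=\E\,\Delta\big(V_\alpha(t),\,\lambda C_\alpha(t)\big),\qquad q_\alpha(b_\alpha-1)=0 .
\]
Note that $q_\alpha$ is nondecreasing. For a free node $v$, let $c_v(t)=\gamma^{k_v}/(2\sqrt{y_v})$, evaluated after step $t$. Define three vectors, with all unspecified entries equal to zero:
\begin{align*}
H^{t,1}_v&=\pi_\alpha&&\text{if $v$ has a record $\alpha$ born at step $t$},\\
H^{t,2}_v&=q_\alpha(t)-q_\alpha(t-1)&&\text{if $v$ has a record $\alpha$ whose lifetime contains $t$},\\
H^{t,3}_v&=c_v(t-1)-c_v(t)&&\text{if $v$ is free}.
\end{align*}
The test is $H^t=H^{t,1}-\eta H^{t,2}+\frac R{2m}H^{t,3}$. Given the earlier forecasts, it is a function of $x^t$ alone. To estimate it at a candidate point, we update the history tentatively and sample the clusters $\cC_\alpha$.

\paragraph{The run.} For each arriving job $t$:
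\begin{enumerate}
\item If no option survives pruning, stop.
\item Draw $x^t\in P_t$ by Lemma~\ref{lem:forecast}, with test $H^t$ and $\varepsilon=R/n$.
\item Update the history and grow the copy tree.
\item If some counter has reached $\Lambda$, stop.
\end{enumerate}
Appendix~\ref{app:time} bounds the second moment of the estimator and the running time.

\subsection{Analysis}

Fix any sequence of forecasts, up to the step where the run ends. Let $F$ be the expectation of $f(S)$ conditioned on this sequence. Let $\cH^*$ be the set of records of nodes and options $v$ with $x_v^*=1$. It is a subtree of $\cH$ containing the root. Finally, put
\[
\Err_i=\sum_t\ip{H^{t,i}}{x^t-x^*}\qquad(i=1,2,3).
\]
The next five lemmas hold for every sequence of forecasts. The first three bound the cost.

\begin{lemma}\label{lem:cost}
$F\le\sum_{\alpha\in\cH^*}\pi_\alpha+\Err_1$.
\end{lemma}
\begin{lemma}\label{lem:price}
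$\sum_{\alpha\in\cH^*}\pi_\alpha\le R+\eta\sum_{\alpha\in\cH^*}q_\alpha(e_\alpha)$.
\end{lemma}
\begin{lemma}\label{lem:cluster}
$\sum_{\alpha\in\cH^*}q_\alpha(e_\alpha)\le3hp\lambda^pF-\Err_2$.
\end{lemma}

The other two control the final counters and the coverage.

\begin{lemma}\label{lem:drift}
$\sqrt\delta\sum_{v\text{ free}}\gamma^{k_v}\le2m+\Err_3$.
\end{lemma}
\begin{lemma}\label{lem:cover}
Each job that receives a forecast is served with conditional probability at least $1/(6h)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:run}]
Since $3hp\lambda^p\eta=1/2$, the first three lemmas give $F/2\le R+\Err_1-\eta\Err_2$. Adding $R/(2m)$ times Lemma~\ref{lem:drift}, we obtain
\[
\frac F2+\frac{R\sqrt\delta}{2m}\sum_v\gamma^{k_v}\;\le\;2R+\sum_t\ip{H^t}{x^t-x^*}.
\]
The vector $x^*$ is fixed in advance. By Lemma~\ref{lem:forecast}, each term of the last sum has expectation at most $R/n$ given the past. So the right side has expectation at most $3R$. Both terms on the left are nonnegative, and hence
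\[
\E f(S)\le6R,\qquad\E\sum_v\gamma^{k_v}\le6m/\sqrt\delta .
\]
By Markov's inequality, some counter reaches $\Lambda$ with probability at most $1/2$. Otherwise every job receives a forecast, and Lemma~\ref{lem:cover} applies.
\end{proof}

We prove the lemmas next, starting with some properties of the history.

\begin{claim}\label{cl:hist}
\begin{enumerate}
\item[(a)] The lifetime of a record is contained in that of its parent.
\item[(b)] If $\alpha$ is a record of $v$ and $t$ is in its lifetime, then $x_v^t\le3x_\alpha$.
\item[(c)] Each node or option has at most $1+D\Lambda$ records.
\item[(d)] The records of options in $J_t$ have total weight at least $1/2$.
\end{enumerate}
\end{claim}
\begin{proof}
Renewing a node renews all its free descendants, which gives (a). Part (b) is immediate for $t=b_\alpha$. At later steps of the lifetime $v$ does not drift, so $x_v^t<2x_\alpha+\delta\le3x_\alpha$. For (c), each renewal after step $1$ is caused by one of at most $D$ nodes, each of which drifts at most $\Lambda$ times.

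For (d), take an option without a record, and let $v$ be its highest ancestor without an active record. The parent of $v$ has an active record, and already had it when $v$ was last renewed. So the forecast of $v$ was below $\delta$ at that renewal, and $x_v^t<3\delta$. The options below $v$ therefore have total forecast less than $3\delta$. Summing over all such $v$ gives at most $3\delta m=1/2$.
\end{proof}

\subsubsection{The View from a Copy: Proofs of Lemmas \ref{lem:cost} and \ref{lem:cluster}}

For a copy $c$ in the run's tree, let $\cC_c$ be the cluster formed by $c$ and its descendants. Let $C_c(t)$ be its load at time $t$, and let $C_c$ be its final load.

\begin{claim}\label{cl:spine}
For every record $\alpha$, time $t\ge b_\alpha$, and nonnegative function $\Phi$,
\[
\E\sum_{c\text{ copy of }\alpha}\Phi\big(S(t)-C_c(t),\,\cC_c\big)=x_\alpha\,\E\,\Phi\big(V_\alpha(t),\,\cC_\alpha\big).
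\]
\end{claim}
\begin{proof}
We use induction on the depth. The claim is immediate for the root. Let $\beta$ be a child of $\alpha$. If $x_\alpha=0$, then both sides vanish for $\beta$. Otherwise, for every fixed vector $s$,
\begin{equation}\label{eq:step}
\E\sum_{c\text{ copy of $\beta$ in }\cC_\alpha}\Phi\big(s+C_\alpha(t)-C_c(t),\,\cC_c\big)
=\frac{x_\beta}{x_\alpha}\,\E\,\Phi\big(s+C_\alpha^{-\beta}(t),\,\cC_\beta\big).
\end{equation}
For forced $\beta$, this follows by conditioning on the choice in its slot. Otherwise, the number $Z$ of copies is Poisson with mean $\mu=x_\beta/x_\alpha$, and \eqref{eq:step} follows from $j\Pr[Z=j]=\mu\Pr[Z=j-1]$.

The sum on the left of \eqref{eq:step} is a nonnegative function of $(s,\cC_\alpha)$. Apply the induction hypothesis to this function. Since $V_\alpha(t)$ is independent of $\cC_\alpha$ and $\cC_\beta$, equation \eqref{eq:step} then gives the claim for $\beta$.
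\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Add the copies one at a time in order of birth. A copy of $\alpha$ increases $f$ by at most $\Delta(S(b_\alpha),a_\alpha)$. By Claim~\ref{cl:spine},
\[
F\le\sum_{\alpha\in\cH}x_\alpha\pi_\alpha=\sum_t\ip{H^{t,1}}{x^t}=\sum_{\alpha\in\cH^*}\pi_\alpha+\Err_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
The entries of $H^{t,2}$ are nonnegative and telescope over each lifetime. By Claim~\ref{cl:hist}(b),
\[
\sum_{\alpha\in\cH^*}q_\alpha(e_\alpha)+\Err_2=\sum_t\ip{H^{t,2}}{x^t}\le3\sum_{\alpha\in\cH}x_\alpha q_\alpha(e_\alpha).
\]
For every copy $c$ and time $t$, we have $S(t)+(\lambda-1)C_c(t)\le\lambda S$. Convexity and monotonicity of the gradient give
\[
\Delta\big(S(t)-C_c(t),\,\lambda C_c(t)\big)\le\ip{\nabla f(\lambda S)}{\lambda C_c}.
\]
Each copy belongs to at most $h$ of the clusters $\cC_c$, so $\sum_cC_c\le hS$. Claim~\ref{cl:spine} now yields
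\[
\sum_{\alpha\in\cH}x_\alpha q_\alpha(e_\alpha)\le h\,\E\ip{\nabla f(\lambda S)}{\lambda S}\le hp\,\E f(\lambda S)\le hp\lambda^pF.\qedhere
\]
\end{proof}

\subsubsection{Pricing the Optimum: Proof of Lemma \ref{lem:price}}

The next inequality is the core of the analysis. It sums marginal costs that are evaluated at different loads on different branches.

\begin{claim}\label{cl:branch}
Consider a rooted tree with at most $h$ levels, with vectors $V_\alpha,C_\alpha,a_\alpha\in\Rp^d$ at its vertices. Put $W_\alpha=V_\alpha+C_\alpha$ and $X=\sum_\alpha a_\alpha$. Suppose that $V_{\mathrm{root}}=0$ and that $V_\beta\le W_\alpha$ whenever $\beta$ is a child of $\alpha$. Then
\[
\sum_\alpha\Delta(W_\alpha,a_\alpha)\le\eta\sum_\alpha\Delta(V_\alpha,\lambda C_\alpha)+\frac{f(KX)}K .
\]
\end{claim}
\begin{proof}
\textbf{Case 1 ($f$ separable).} Here $\lambda=1$, and it suffices to treat one coordinate. Let $W=\max_\alpha W_\alpha$. Telescoping along the path to a maximizer gives $f(W)\le\sum_\alpha\Delta(V_\alpha,C_\alpha)$. Put $\varepsilon=\eta/e$, so that $K=(p+1)/\varepsilon$. By \eqref{eq:delta} and convexity,
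\begin{align*}
\sum_\alpha\Delta(W_\alpha,a_\alpha)\le\Delta(W,X)\le\varepsilon f(W+X/\varepsilon)
&\le\frac{\varepsilon p}{p+1}f\big((1+\tfrac1p)W\big)+\frac{\varepsilon}{p+1}f(KX)\\
&\le\eta f(W)+\frac{f(KX)}K .
\end{align*}

\textbf{Case 2 (general $f$).} Let $\eta_j=\eta(1-1/\lambda)^j$, so that $\eta_h=1/K$. Let $T_\alpha$ be the subtree at $\alpha$, and let $X_\alpha=\sum_{\beta\in T_\alpha}a_\beta$. We show by induction on $j$ that every $\alpha$ at depth $h-1-j$ satisfies
\begin{equation}\label{eq:ind}
\sum_{\beta\in T_\alpha}\Delta(W_\beta,a_\beta)\le\eta\sum_{\beta\in T_\alpha}\Delta(V_\beta,\lambda C_\beta)+\eta_{j+1}\Delta(V_\alpha,X_\alpha/\eta_{j+1}).
\end{equation}
Apply the hypothesis to the children of $\alpha$, if there are any. The terms that remain to be bounded satisfy
\begin{align*}
\Delta(W_\alpha,a_\alpha)+\sum_{\beta\text{ child of }\alpha}\eta_j\Delta(V_\beta,X_\beta/\eta_j)
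&\le\eta_j\Delta(W_\alpha,X_\alpha/\eta_j)\\
&\le\eta_j\Delta(V_\alpha,\,C_\alpha+X_\alpha/\eta_j)\\
&\le\frac{\eta_j}\lambda\Delta(V_\alpha,\lambda C_\alpha)+\eta_{j+1}\Delta(V_\alpha,X_\alpha/\eta_{j+1}).
\end{align*}
The first line uses $V_\beta\le W_\alpha$ and \eqref{eq:delta}. The second uses $f(W_\alpha)\ge f(V_\alpha)$. The third is convexity with weights $1/\lambda$ and $1-1/\lambda$. Since $\eta_j/\lambda\le\eta$, this proves \eqref{eq:ind}. At the root, \eqref{eq:ind} is the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:price}]
Apply Claim~\ref{cl:branch} to $\cH^*$, for each outcome of the clusters, with $V_\alpha=V_\alpha(e_\alpha)$ and $C_\alpha=C_\alpha(e_\alpha)$. For a child $\beta$ of $\alpha$, Claim~\ref{cl:hist}(a) gives
\[
V_\beta(e_\beta)\le V_\alpha(e_\beta)+C_\alpha(e_\beta)\le W_\alpha ,
\]
as required. By Claim~\ref{cl:hist}(c), $KX\le\kappa X^*$, so $f(KX)/K\le R$. Now take expectations, and use $\pi_\alpha\le\E\,\Delta(W_\alpha,a_\alpha)$.
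\end{proof}

\subsubsection{Drift and Coverage: Proofs of Lemmas \ref{lem:drift} and \ref{lem:cover}}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Fix a free node $v$ and let $z=x_v^*+\delta$. Consider the potential $U=c_v(y_v+z)$. Initially $U\le2$. At the end, $U\ge2c_v\sqrt{y_vz}\ge\gamma^{k_v}\sqrt\delta$.

The pair $(c_v,y_v)$ changes only when $v$ is renewed, say from $(c,y)$ to $(c',y')$ at step $t$. Let $s=y'/y$. We always have $\sqrt s\le(1+s)/2$. If $v$ drifts, then even $\gamma\sqrt s\le(1+s)/2$, because $\gamma<3/(2\sqrt2)$. In both cases $2c'y'\le c(y+y')$. Therefore
\[
U'-U=\big[2c'y'-c(y+y')\big]+(c-c')(y'-z)\le H_v^{t,3}\,(x_v^t-x_v^*).
\]
Sum over all steps and all free nodes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $Z$ be the number of copies of options in $J_t$. By Claims~\ref{cl:spine} and \ref{cl:hist}(d), $\mu:=\E Z\ge1/2$. For a record $\alpha$ that is active at step $t$, let $\mu_\alpha$ be the total weight of the records of $J_t$ below it. The constraints of $P_t$ and Claim~\ref{cl:hist}(b) give $\mu_\alpha\le3x_\alpha$.

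We count ordered pairs of distinct copies of these options by their lowest common ancestor. The expected number of copies of $\alpha$ is $x_\alpha$. The free and option children of such a copy come in independent Poisson numbers, so it is the lowest common ancestor of $(\mu_\alpha/x_\alpha)^2$ pairs in expectation. Hence
\[
\E[Z(Z-1)]=\sum_\alpha\frac{\mu_\alpha^2}{x_\alpha}\le3\sum_\alpha\mu_\alpha\le3(D+1)\mu .
\]
It follows that $\Pr[Z>0]\ge\mu^2/\E Z^2\ge\mu/(3D+4)\ge1/(6h)$.
\end{proof}

\section{Norm Objectives and Network Design}\label{sec:apps}

\subsection{Symmetric Norms}

We pass through Top-$k$ norms and smooth them, in the spirit of \cite{KMS24}.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $p=\log_2(2d)$ and $\psi(s)=(1+s^p)^{1/p}-1$. This function is convex and satisfies $s-1\le\psi(s)\le\min\{s,s^p\}$. It is $p$-bounded because it is a concave function of $s^p$ that vanishes at zero.

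Let $k$ range over the $J=\lfloor\log_2d\rfloor+1$ powers of two up to $d$, and let $\mathbf 1_k$ be the indicator of $k$ coordinates. Given a guess $\tau$, define
\[
b_k=\frac{\tau}{\|\mathbf 1_k\|},\qquad f_k(z)=\frac1k\sum_i\psi\Big(\frac{z_i}{2b_k}\Big).
\]
Suppose $\tau\ge\|X^*\|$. By symmetry and convexity, the $k$ largest entries of $X^*$ have average at most $b_k$. All other entries are then at most $b_k$. Hence $f_k(X^*)\le1/2+d2^{-p}=1$.

Conversely, the $k$th largest entry of any $z\ge0$ is at most $2b_k(1+f_k(z))$. Splitting $z$ into the blocks of ranks $k,\dots,2k-1$ gives $\|z\|\le2\tau\big(J+\sum_kf_k(z)\big)$.

Apply Theorem~\ref{thm:run} to the separable function $f(z)=\sum_kf_k(z/\kappa)$ with $R=J$. The resulting run has $\E\|S\|\le14\kappa J\tau$, where $\kappa=O(D^2\log^2d\,\log m)$. Lemma~\ref{lem:wrap}, with $g=\|\cdot\|$ and $r=1$, completes the proof.
\end{proof}

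\subsection{Directed Group Steiner Tree}

We use a height reduction in the style of Zelikovsky \cite{Zel}. With vector loads there is no single shortest path between two vertices, so we use slots to choose the paths.

\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
Define slots $Q(u,v,i)$ recursively. The slot $Q(u,v,0)$ has a leaf of load $a_e$ for each arc $e$ from $u$ to $v$, and a leaf of zero load if $u=v$. For $i\ge1$, the slot $Q(u,v,i)$ has a member of zero load for each $w\in V$. That member has the two slots $Q(u,w,i-1)$ and $Q(w,v,i-1)$. The ways to fill $Q(u,v,i)$ represent exactly the walks from $u$ to $v$ with at most $2^i$ arcs, with their loads.

Let $\ell(j)=\lfloor\log_{3/2}j\rfloor+1$. The free nodes are the vertex sequences $(v_0,\dots,v_k)$ with $k\le\ell(n)$ that start at the root, ordered by extension. They have zero load. For $k\ge1$, such a node has the slot $Q(v_{k-1},v_k,\lceil\log_2|V|\rceil)$. We prune nodes with empty slots. An arriving subset has an option of zero load at every free node whose last vertex is in the subset.

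This tree has $D=O(\log\nu)$ and $\log m=O(\log^2\nu)$. Buying the arcs in a plan gives a feasible Steiner solution of no larger load. We show that, conversely, a Steiner solution of load $X^*$ gives a plan of load at most $\ell(n)X^*$.

Reduce the Steiner solution to an arborescence, and place a token for each subset at a vertex that serves it. Consider any arborescence $A$ with root $u$, load $a(A)$, and $j\ge1$ tokens. We claim that, starting from a free node ending in $u$, all tokens can be reached within $\ell(j)$ further levels at load at most $\ell(j)a(A)$.

For $j=1$, use the path to the token. For $j\ge2$, let $v$ be a deepest vertex whose subtree has at least $j/3$ tokens. Collect child subtrees of $v$, and single tokens at $v$, until at least $j/3$ tokens are collected. Each child subtree has fewer than $j/3$ tokens, so at most $2j/3$ are collected. This splits $A$ into arc-disjoint arborescences rooted at $u$ and $v$, each with between $j/3$ and $2j/3$ tokens. Extend the current sequence by $u$, using the empty walk, and separately by $v$, using the path in $A$. This has load at most $a(A)$. By induction, the two parts need at most $\ell(j)-1$ more levels and total load at most $(\ell(j)-1)a(A)$. If a sequence is produced more than once, keep one filling of its slot. This proves the claim.

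The reduction thus loses a factor $O(\log n)$ in the load. Substituting the bounds on $D$ and $\log m$ into Theorems~\ref{thm:main} and \ref{thm:sym} gives the three ratios.
\end{proof}

\subsection{Laminar Sums of Norms}

As in \cite{KMPS25}, we create copies with different budgets.

\begin{proof}[Proof of Theorem~\ref{thm:laminar}]
A \emph{budget} is a number $2^kc_i$ with $0\le k\le\lceil\log_2m\rceil$. All nodes are free and all loads are scalars. Create a node for each sequence $((A_1,b_1),\dots,(A_k,b_k))$, where $A_1,\dots,A_k$ is a downward path from a root of the laminar forest and the $b_j$ are budgets. Its load is $b_k$. The empty sequence is the root.

Suppose that $A_1,\dots,A_k$ are exactly the members containing $i$, and that $c_i\le b_j$ for all $j$. Then give this node a child for set $i$, with load $\sum_jb_j(c_i/b_j)^{q_{A_j}}$. Terms with $q_{A_j}=\infty$ are taken to be zero. An element has options of zero load at the nodes of the sets containing it.

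For finite $q$ and $b>0$, we have $\|z\|_q\le b+b\sum_i(z_i/b)^q$. For $q=\infty$, the sets below a node with budget $b$ have norm at most $b$. Apply these bounds at every budget node of a plan. By the triangle inequality, the load of the plan is at least the cost of its sets.

Conversely, take an optimal cover. For each $A$ on which it has norm $s>0$, choose a budget in $[s,2s]$. The resulting plan pays at most $4s$ for $A$. The tree has depth at most $D+1$ and size $m^{O(D)}$, so Theorem~\ref{thm:main} with $p=1$ gives the result.
\end{proof}

\section{Convex Objectives Do Not Reduce to Linear Ones}\label{sec:lower}

We prove Theorem~\ref{thm:lower} using a hidden polynomial and a Johnson-type counting bound. These tools were used for online lower bounds in \cite{HLMT}.

Fix an integer $k\ge2$. Let $\ell=8k^3$ and $G=8k\ell$, and choose a prime $q\in[G,2G]$. The resources are the $M=Gq=\Theta(k^8)$ pairs in $[G]\times\mathbb F_q$. The first coordinate splits them into $G$ groups. A \emph{word} is a set $\{(i,w(i)):i\in[G]\}$, where $w$ is a polynomial of degree less than $k$. Distinct words share fewer than $k$ resources.

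There are $k$ requests, which reveal the coefficients of a hidden polynomial one at a time. After each request, the purchased set must contain either $\ell$ resources from one group or a word consistent with all revealed coefficients.

\begin{claim}\label{cl:list}
If $A$ has fewer than $\ell$ resources in each group, then fewer than $4\ell$ words have at least $G-\ell$ resources in $A$.
\end{claim}
\begin{proof}
Suppose there are $s=4\ell$ such words. Count ordered pairs of them, possibly equal, together with a shared resource in $A$. By Cauchy--Schwarz, the count is at least $(3sG/4)^2/(G\ell)=9sG/4$. It is also at most $sG+s^2k=3sG/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{Linear costs.} Let $\beta$ be the least cost of $\ell$ resources in one group. We may assume $\beta>0$. Apply Claim~\ref{cl:list} to the resources of cost less than $\beta/\ell$. It shows that fewer than $4\ell$ words cost less than $\beta$. These words, together with a cheapest set of $\ell$ resources in one group, form at most $4\ell$ \emph{candidates}. Requests only eliminate candidates, and the cheapest survivor is optimal.

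Sort the candidates by cost rounded up to a power of two, with zero costs first and ties broken uniformly at random. Always buy the first survivor. Within a cost class, the $j$th longest survivor is bought with probability at most $1/j$. Summing over the classes up to that of the optimum gives ratio $O(\log\ell)$.

\textbf{Quadratic cost.} Let the cost be the sum over groups of the squared number of purchased resources. The hidden word costs $G$. Draw its coefficients uniformly, and fix a deterministic algorithm. If the algorithm ever holds $\ell$ resources in one group, it pays at least $\ell^2=k^2G$. Until then it holds fewer than $4\ell$ words, by Claim~\ref{cl:list}. So the next coefficient agrees with a word already held with probability at most $4\ell/q\le1/(2k)$.

With probability at least $1/2$, such an agreement never occurs. The algorithm then either pays $k^2G$ or completes a new word at every request. In the second case it holds at least $kG-k^3/2\ge kG/2$ resources, and pays at least $k^2G/4$. Its expected cost is thus at least $k^2G/8$. By Yao's principle, the randomized ratio is at least $k^2/8=\Omega(M^{1/4})$.
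\end{proof}

\appendix
\section{Running Time in Theorem \ref{thm:run}}\label{app:time}

All counters are below $\Lambda$ at the start of a step. So every history, including a tentative one, has $|\cH|\le N(1+D\Lambda)$ records.

Call the Poisson mean or slot probability on an edge of $\cH$ its \emph{rate}. The product of rates along any downward path is at most $1/\delta$. Indeed, if the path starts at a free record $\alpha$, the product telescopes to at most $1/x_\alpha$. Otherwise, all its factors are probabilities.

Consider a $j$-tuple of copies in a cluster. The union of their root paths can be described by $j$ downward paths in $\cH$. Each starts at the top copy or at a copy on an earlier path, so there are at most $(jh|\cH|)^j$ descriptions. The expected number of tuples with a given description is at most the product of its rates. This uses the factorial moments of the Poisson distribution and the fact that each slot is filled once. Therefore
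\[
\E|\cC_\alpha|^j\le\big(jh|\cH|/\delta\big)^j .
\]
In particular, clusters can be sampled in expected polynomial time.

The estimator evaluates $f$ only at vectors dominated by a sum of $Z=1+\lceil\lambda\rceil\sum_\alpha|\cC_\alpha|$ unpruned loads. By subadditivity of $f^{1/p}$, each such value is at most $Z^pR$. The entries of $H^{t,3}$ have absolute value at most $\gamma^\Lambda/\sqrt\delta=\mathrm{poly}(m)$. Taking $j=\lceil2p\rceil$ above gives $\E\|\widehat H^t\|_2^2\le N^{O(p)}R^2$.

The polytope $P_t$ has diameter at most $\sqrt N$, and projecting onto it is a convex quadratic program of polynomial size. With $\varepsilon=R/n$, Lemma~\ref{lem:forecast} therefore takes expected time $N^{O(p)}$ per job.

\end{document}
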